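\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{obs}{Observation}[section]
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\cDes}{cDes}
\DeclareMathOperator{\cdes}{cdes}
\DeclareMathOperator{\ades}{ades}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\title{Cyclic Descents and Eulerian Idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kyle Petersen proved product formulas for the ordinary and cyclic Eulerian elements of the symmetric and hyperoctahedral groups. In the hyperoctahedral case he also found a mixed formula linking the two kinds of element. We extend the mixed formula to every irreducible root system. Solomon's descent algebra always contains a family of Eulerian idempotents whose generating polynomial acts on the cyclic Eulerian elements $\Psi_l$ by dilation. We find exactly the pairs $(k,l)$ for which $\Psi_{kl}$ is a left multiple of $\Psi_l$ by an element of the descent algebra, and exactly the root systems for which the two factors in the mixed formula can be made to commute. We also show that no weighted count of cyclic descents gives a subalgebra in a noncrystallographic Coxeter group. The main tool is a form of Pick's theorem for the faces of a dilated alcove.
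\end{abstract}

\maketitle

\section{Introduction}
\subsection{The symmetric and hyperoctahedral groups}
For $\pi\in\mathfrak S_n$, let $\cdes(\pi)$ count the positions $1\le i\le n$ with $\pi(i)>\pi(i+1)$, where $\pi(n+1)=\pi(1)$. For a signed permutation $\pi\in\mathfrak B_n$, put $\pi(0)=\pi(n+1)=0$. Let $\des(\pi)$ count the positions $0\le i<n$ with $\pi(i)>\pi(i+1)$, and let $\ades(\pi)$ be the same count with $i=n$ allowed. Petersen \cite{Pe} studied the polynomials
\begin{gather*}
\varphi(x)=\frac1n\sum_{\pi\in\mathfrak S_n}\binom{x+n-1-\cdes(\pi)}{n-1}\pi,\\
\phi_B(x)=\sum_{\pi\in\mathfrak B_n}\binom{x+n-\des(\pi)}{n}\pi,\qquad
\psi_B(x)=\sum_{\pi\in\mathfrak B_n}\binom{x+n-\ades(\pi)}{n}\pi .
\end{gather*}
Using $P$-partitions, he proved
\begin{gather}
\varphi(x)\varphi(y)=\varphi(xy),\qquad \psi_B(x)\psi_B(y)=\psi_B(2xy),\label{eq:pure}\\
\psi_B(x)\phi_B(y)=\psi_B(2xy+x).\label{eq:mixed}
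\end{gather}
These accompany Chak-On Chow's formula $\phi_B(x)\phi_B(y)=\phi_B(2xy+x+y)$ \cite{Ch}. The mixed formula \eqref{eq:mixed} ties cyclic descents to ordinary ones. Matthew Moynihan \cite{Moy} later found its counterpart for $\mathfrak S_n$: the cyclic Eulerian algebra is a left module over the ordinary Eulerian algebra.

Each kind of element, taken alone, is understood more generally. Paola Cellini \cite{Ce,Ceii} constructed cyclic elements for all Weyl groups. Eulerian idempotents exist in the descent algebra of every finite Coxeter group, by work of Bergeron, Bergeron, Howlett, and Taylor \cite{BBHT} and of Franco Saliola \cite{Sa}. Marcelo Aguiar and Petersen \cite{AP} showed that the cyclic descent \emph{set} classes of a Weyl group span a left module over the descent algebra. We know of no mixed formula beyond the two families above. One difficulty is that ordinary descent numbers give no subalgebra in types $D$, $E$, and $F$, as Sarah Brauner \cite{Br} proved. Another is that the usual Eulerian idempotents fail already in type $D_4$ (see section \ref{sec:ex}). We will construct different ones.

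\subsection{Weyl groups}
Let $\Phi$ be an irreducible crystallographic root system spanning a Euclidean space $V$ of dimension $r$. We allow the nonreduced type $BC_r$. Let $W$ be the Weyl group, $\alpha_1,\dots,\alpha_r$ the simple roots, and $\theta=\sum a_i\alpha_i$ the highest root. Put $\alpha_0=-\theta$ and $a_0=1$. The numbers $a_0,\dots,a_r$ are the \emph{marks}. Let $m$ be their least common multiple, and let $f$ be the number of marks equal to $1$. For $w\in W$ define
\[
\cDes(w)=\{\,0\le i\le r\mid w\alpha_i<0\,\},\qquad \cdes(w)=\sum_{i\in\cDes(w)}a_i,
\]
and $\Des(w)=\cDes(w)\setminus\{0\}$. This weighted count is due to Thomas Lam and Alexander Postnikov \cite{LP}. Let $L(n)$ be the number of nonnegative integer solutions of $a_0n_0+\dots+a_rn_r=n$, and for $l\ge1$ set
\[
\Psi_l=\frac1f\sum_{w\in W}L(l-\cdes(w))\,w .
\]
In type $A_{n-1}$ we have $\Psi_l=\varphi(l)$. In type $BC_n$ the marks are $1,2,\dots,2$ and $\cdes=\des+\ades$, so $\Psi_{2k}=\psi_B(k)$ and $\Psi_{2k+1}=\phi_B(k)$. The following is Cellini's product rule \cite{Ce}, with coweights in place of coroots.

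\begin{prp}[Cellini]\label{prp:cel}
For all positive integers $k$ and $l$, $\Psi_k\Psi_l=\Psi_{kl}$.
\end{prp}

Since $L(0)=1$ and $L(n)=0$ for $n<0$, the $\Psi_l$ have the same span as the sums of elements with a given value of $\cdes$. These sums therefore span a commutative algebra.

For $J\subseteq\{1,\dots,r\}$, let $\xi_J$ be the sum of all $w$ with $\Des(w)\cap J=\emptyset$. The $\xi_J$ form a basis of Solomon's descent algebra $\mathcal D\subseteq\mathbb R[W]$ \cite{So}.

\begin{defn}\label{def:str}
A \emph{structure polynomial} is a sum $\phi(x)=\sum_J c_J(x)\xi_J$, with $c_J$ a polynomial of degree at most $r-|J|$, such that $\phi(1)=1$ and $\phi(x)\phi(y)=\phi(xy)$.
\end{defn}

The coefficients in $\phi(x)=\sum_{j=0}^r e_jx^j$ are then orthogonal idempotents of $\mathcal D$ with sum $1$. An example is $\phi_B((x-1)/2)$. Here is our main result.

\begin{thm}\label{thm:main}
For every $\Phi$ there is a structure polynomial $\phi$, with rational coefficients, such that for all positive integers $k,l$ with $m\mid 2l$:
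\begin{enumerate}
\item[(a)] $\phi(k)\Psi_l=\Psi_{kl}$ if $k$ is odd or $m\mid l$;
\item[(b)] $(\phi(k)-\phi(0))\Psi_l=\Psi_{kl}$ if $k$ is even and exactly one of $a_0,\dots,a_r$ fails to divide $l$.
\end{enumerate}
For every other pair of integers $k\ge2$, $l\ge1$, no element $b\in\mathcal D$ satisfies $b\Psi_l=\Psi_{kl}$.
\end{thm}

Case (b) occurs only in types $BC_1$, $C_2$, $D_4$, $E_7$, $F_4$, and $G_2$. In type $BC_n$ we have $m=2$ and $\Psi_1=1$, so (a) forces $\phi(x)=\phi_B((x-1)/2)$. The odd values of $l$ then give Chow's formula, and the even values give \eqref{eq:mixed}, whose factors commute by Proposition \ref{prp:cel}. In general we get the full set of three formulas.

\begin{cor}\label{cor:three}
There is a polynomial $\psi(x)=\sum_{j=1}^r e^{(c)}_jx^j$ with $\psi(l)=\Psi_l$ whenever $m\mid l$. Together with the polynomial of Theorem \ref{thm:main}, it satisfies
\[
\phi(x)\phi(y)=\phi(xy),\qquad \psi(x)\psi(y)=\psi(xy),\qquad \phi(x)\psi(y)=\psi(xy).
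\]
\end{cor}

Thus $e_je^{(c)}_j=e^{(c)}_j$, and $e_ie^{(c)}_j=0$ for $i\ne j$. So the idempotents $e^{(c)}_j$ span a left ideal in the algebra generated by both families. In \eqref{eq:mixed} the cyclic factor stands on the left, and we can say exactly when that order is available. Call $\Phi$ \emph{special} if its type is $A_1$, $A_2$, $A_3$, $C_r$, $BC_r$, or $G_2$. (We regard $B_2$ as $C_2$ and $D_3$ as $A_3$.)

\begin{thm}\label{thm:side}
A structure polynomial with $\psi(x)\phi(y)=\psi(xy)$ exists if and only if $\Phi$ is special. In that case the polynomial of Theorem \ref{thm:main} can be chosen to have this property.
\end{thm}

\subsection{Other weights and other groups}
The set $\cDes(w)$ makes sense in any irreducible finite Coxeter group, if we take for $\theta$ a root in the closed fundamental chamber; compare \cite{DPS}. For real numbers $b_0,\dots,b_r$ with $b_0\neq0$, consider the statistic $\sum_{i\in\cDes(w)}b_i$. We say that it \emph{gives a subalgebra} if the sums over its level sets span a space closed under multiplication. The next theorem shows that the setting of Theorem \ref{thm:main} cannot be widened in this direction.

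\begin{thm}\label{thm:weights}
If $W$ is not a Weyl group, then no such statistic gives a subalgebra. If $\Phi$ is crystallographic and not special, and $\theta$ is its highest root, then the statistic gives a subalgebra if and only if the $b_i$ are proportional to the marks.
\end{thm}

We prove Proposition \ref{prp:cel} in section \ref{sec:face}, Theorem \ref{thm:main} and its corollary in section \ref{sec:dil}, and the other two theorems in section \ref{sec:sign}.

Our method combines Saliola's construction of idempotents with a formula for volume in terms of lattice points (Proposition \ref{prp:pick}). For lattice polytopes, formulas of this kind go back to Robert Morelli \cite{Mo}; see also Garoufalidis and Pommersheim \cite{GP}. We also need certain polytopes with half-integral vertices, and we give a direct proof. An action of the face algebra on a different class of polytopes, and its interaction with dilation, was studied by Jose Bastidas \cite{Ba}.

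\section{The face algebra}\label{sec:face}
\subsection{Definitions}
The hyperplanes $\alpha^\perp$, $\alpha\in\Phi$, cut $V$ into relatively open \emph{cones}. Their intersections, including $V$, are the \emph{flats}. The product $FG$ of two cones is the cone containing $v+\epsilon v'$, for $v\in F$, $v'\in G$, and small $\epsilon>0$. This product is associative, with identity $O=\{0\}$. The span of $FG$ is the smallest flat containing $F$ and $G$, and $FG=F$ if $G$ lies in the span of $F$. The real linear combinations of cones form the \emph{face algebra}.

Let $C$ be the fundamental chamber, and let $F_J$ be the cone in its closure that is orthogonal to exactly the simple roots $\alpha_j$, $j\in J$. For a $W$-invariant element $z=\sum z_FF$, put $\bar z=\sum_J z_{F_J}\xi_J$. We use the following theorem of Bidigare \cite{Bi}; see also \cite{Bro}. The map $z\mapsto\bar z$ is an anti-isomorphism from the $W$-invariant part of the face algebra onto $\mathcal D$, and the product $zC$ equals the result of letting $\bar z\in\mathbb R[W]$ act on $C$.

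\begin{defn}
A \emph{weighting} is a $W$-invariant real function $u$ on cones such that, for each flat $X$, the values on the cones spanning $X$ add up to $1$. We write $u_X=\sum u(F)F$, summed over those cones, and define recursively
\[
E_X=u_X\Bigl(1-\sum_{Y\supsetneq X}E_Y\Bigr).
\]
\end{defn}

Weightings are the invariant homogeneous sections of \cite{AM}. The next lemma is from \cite{Sa}, and we include its short proof.

\begin{lem}[Saliola]\label{lem:sal}
The $E_X$ are orthogonal idempotents with sum $1$. Moreover $u_XE_X=E_X$, and $FE_X=0$ for every cone $F\not\subseteq X$. If $z(x)=\sum_X x^{\dim X}E_X$, then $\overline{z(x)}$ is a structure polynomial.
\end{lem}

\begin{proof}
We have $Fu_Z=F$ whenever the span of $F$ contains $Z$. So $u_X^2=u_X$ and $u_XE_X=E_X$. We prove $FE_X=0$ by downward induction on $X$. Let $Z\supsetneq X$ be the smallest flat containing $F$ and $X$. Every cone in $Fu_X$ spans $Z$, so by induction $Fu_XE_Y=0$ for those $Y\supsetneq X$ not containing $Z$. Hence
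\[
FE_X=Fu_Xu_Z\Bigl(1-\sum_{Y\supseteq Z}E_Y\Bigr)=Fu_X(E_Z-u_ZE_Z)=0 .
\]
The span of each cone in $E_Y$ contains $Y$, so $E_YE_X=0$ unless $Y\subseteq X$. It follows that $E_X^2=u_XE_X=E_X$. For $Y\subsetneq X$, downward induction on $Y$ gives $E_YE_X=u_Y(E_X-E_X^2)=0$. The recursion at $X=\{0\}$ says that the sum is $1$. Finally, $z(x)$ is $W$-invariant, and the coefficient of $F$ in it has degree at most $\dim F$.
\end{proof}

\subsection{Cones acting on polytopes}
Let $\Lambda$ be the lattice spanned by the basis $\omega_1,\dots,\omega_r$ dual to the simple roots. The hyperplanes $\langle p,\alpha\rangle=c$, with $\alpha\in\Phi$ and $c\in\mathbb Z$, cut $V$ into \emph{alcoves}. The closed fundamental alcove $\Delta$ is the simplex with vertices $v_0=0$ and $v_i=\omega_i/a_i$. For nonempty $I\subseteq\{0,\dots,r\}$, let $\Delta_I$ be the face with vertices $v_i$, $i\in I$.

Given $l$, put $n_i=\langle p,\alpha_i\rangle$ for $i\ge1$ and $n_0=l-\langle p,\theta\rangle$, so that $\sum a_in_i=l$. Then $l\Delta$ is given by $n_i\ge0$ for all $i$, and $l\Delta_I$ by the further conditions $n_j=0$ for $j\notin I$. The points of $\Lambda$ are those where all $n_i$ are integers.

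An \emph{alcoved polytope} is a polytope defined by inequalities $\langle p,\alpha\rangle\le c$ with $\alpha\in\Phi$, $c\in\mathbb Z$. Its \emph{direction}, the linear space parallel to its affine hull, is a flat. Write $[P]$ for the indicator function of $P$. For a linear combination $g$ of such functions, a cone $F$, and a positive integer $k$, define
\[
(Fg)(p)=g(p+\epsilon v),\qquad g^{[k]}(p)=g(p/k),\qquad S(g)=\sum_{\lambda\in\Lambda}g(\lambda),
\]
where $v\in F$ and $\epsilon>0$ is small. To obtain $F[P]$ we make strict those inequalities of $P$ that have $\langle v,\alpha\rangle>0$. So $F[P]$ does not depend on $v$, and it is a combination of indicators of faces of $P$. We have $F(Gg)=(FG)g$, so the face algebra acts on these functions. The action commutes with $g\mapsto g^{[k]}$.

Set $h_{l,w}=(w^{-1}C)[l\Delta]$. This is the indicator of $l\Delta$ with the inequalities $n_i\ge0$, $i\in\cDes(w)$, made strict. Thus $S(h_{l,w})=L(l-\cdes(w))$ and $h_{l,w}^{[k]}=h_{kl,w}$. Writing $J^c$ for the complement of $J$ in $\{0,\dots,r\}$, we have
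\begin{equation}\label{eq:ie}
h_{l,w}=\sum_{J\subseteq\cDes(w)}(-1)^{|J|}\,[l\Delta_{J^c}].
\end{equation}
The sets $\cDes(w)$ are exactly the nonempty proper subsets of $\{0,\dots,r\}$. Indeed, they record the signs of the numbers $\langle v,\alpha_i\rangle$ for generic $v$, and the only linear relation among the $\alpha_i$ is $\sum a_i\alpha_i=0$.

\begin{obs}\label{obs:coef}
For $W$-invariant $z$, the coefficient of $w$ in $f\bar z\Psi_l$ is $S(zh_{l,w})$.
\end{obs}

To see this, write $\bar z=\sum_y c_y\,y$. Then $z(w^{-1}C)=\sum_y c_y\,w^{-1}yC$, so $zh_{l,w}=\sum_y c_y\,h_{l,y^{-1}w}$.

\begin{proof}[Proof of Proposition \ref{prp:cel}]
The coefficient of $w$ in $f\Psi_l$ counts the $\lambda\in\Lambda$ with $\lambda+w^{-1}\Delta\subseteq l\Delta$. It is standard that every closed alcove has the form $\lambda+w^{-1}\Delta$ for exactly $f$ pairs $(\lambda,w)$; see \cite{LP}. (Type $BC_r$ has the alcoves of $C_r$, and its $\Lambda$ is the coroot lattice of $C_r$.) Suppose $\mu+s^{-1}\Delta\subseteq k\Delta$ and $\lambda+t^{-1}\Delta\subseteq l\Delta$. Then
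\[
(k\lambda+t^{-1}\mu)+(st)^{-1}\Delta\subseteq k(\lambda+t^{-1}\Delta)\subseteq kl\Delta .
\]
Conversely, each alcove in $kl\Delta$ lies in $k\Delta'$ for exactly one alcove $\Delta'\subseteq l\Delta$. So each pair counted by $f\Psi_{kl}$ arises once for each of the $f$ pairs $(\lambda,t)$ describing $\Delta'$. Hence $(f\Psi_k)(f\Psi_l)=f\cdot f\Psi_{kl}$.
\end{proof}

The same argument with $k=1$, taking $\mu$ in the lattice of type $C_r$ and $\lambda$ in that of type $BC_r$, gives
\begin{equation}\label{eq:CBC}
\Psi^{C}_l=\Psi^{C}_1\,\Psi^{BC}_l .
\end{equation}

\section{Dilation in the descent algebra}\label{sec:dil}
\subsection{Definitions and observations}
Let $\mathcal P$ be the set of polytopes $\lambda+lw\Delta_I$ with $\lambda\in\Lambda$, $w\in W$, and $m\mid2l$. They are alcoved, their vertices lie in $\frac12\Lambda$, and their faces are again in $\mathcal P$. For a flat $X$, let $\mathcal P_X$ consist of the members whose affine hull is $X$. Put $\Lambda_X=\Lambda\cap X$, and normalize volume on $X$ so that $\Lambda_X$ has covolume $1$. Let $q$ be the largest power of $2$ dividing $m$. The coordinates $n_i$ give the following.

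\begin{obs}\label{obs:hull}
The affine hull of $l\Delta_I$ meets $\Lambda$ if and only if $\gcd(a_i: i\in I)$ divides $l$. When $m\mid 2l$, it misses $\Lambda$ if and only if $m\nmid l$ and $q\mid a_i$ for all $i\in I$.
\end{obs}

Call an affine hyperplane of $X$ \emph{bad} if it misses $\Lambda$ and is the affine hull of a facet of some member of $\mathcal P_X$. The next lemma is the only step in the proof of Theorem \ref{thm:main} that uses the classification of root systems.

\begin{lem}\label{lem:cell}
Every flat $X$ has an open convex subset $U\ni0$ which meets no bad hyperplane, and whose translates by $\Lambda_X$ cover almost all of $X$.
\end{lem}

\begin{proof}
If there are no bad hyperplanes, as in type $A$, take $U=X$.

In types $B$, $C$, $D$, and $BC$ use the usual coordinates, so that $\mathbb Z^r\subseteq\Lambda$. Let $U=X\cap(-\frac12,\frac12)^r$. A bad hyperplane has an equation $\langle p,\alpha\rangle=c$ with $c$ a nonzero integer, while $|\langle p,\alpha\rangle|<1$ on $U$. The flat $X$ is defined by equations $p_i=\pm p_j$ and $p_i=0$. These survive rounding to the nearest integer, so the translates of $U$ cover almost all of $X$.

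Now let $\Phi$ be exceptional. A bad hyperplane meets $\frac12\Lambda$. So it has an equation $\gamma=c$, where $\gamma$ is a linear form mapping $\Lambda_X$ onto $\mathbb Z$ and $c\in\frac12+\mathbb Z$. If all bad hyperplanes are parallel, take $U=\{|\gamma|<\frac12\}$. This settles the case $\dim X=1$.

Suppose $\dim X\ge2$, and consider a bad hyperplane with direction $Y$. It comes from a facet $\lambda+lw\Delta_I$ of a polytope $\lambda+lw\Delta_{I\cup\{i\}}\in\mathcal P_X$. Here $|I|=\dim X$, the marks in $I$ are divisible by $q$, and $a_i$ is not. The roots $w\alpha_j$, $j\notin I$, form a basis of $Y^\perp$, and omitting $w\alpha_i$ leaves a basis of $X^\perp$. The root lattice $Q$ is generated by $\alpha_0,\dots,\alpha_r$ with the single relation $\sum a_j\alpha_j=0$. So the first basis generates a sublattice of index $\gcd(a_j:j\in I)$ in $Q\cap Y^\perp$, and similarly for the second. In types $G_2$, $F_4$, and $E_7$ only one mark is divisible by $q$, so two types remain.

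In type $E_6$ the extended Dynkin diagram has a center with mark $3$ and three arms with marks $2,1$. So $I$ consists of two or three nodes of mark $2$, and $a_i$ is odd. The second basis therefore generates $Q\cap X^\perp$, and is a simple system for $R=\Phi\cap X^\perp$. From the diagram, the types of the second and first bases are
\[
A_1^3\subset A_1^4,\qquad A_3A_1\subset A_3A_1^2,\qquad\text{or}\qquad A_2A_1^2\subset A_3A_1^2 .
\]
The roots of $E_6$ orthogonal to one root form an $A_5$. Hence those orthogonal to a subsystem $A_1^3$, $A_3A_1$, or $A_1^2$ form an $A_1$, $A_1$, or $A_3$, respectively. In the first two cases, $Y^\perp$ is thus spanned by $R$ and the roots orthogonal to $R$. In the third, it is spanned by the two $A_1$ components of $R$ and the roots orthogonal to both. So $X$ determines $Y$, and all bad hyperplanes are parallel.

In type $E_8$, scale the roots to have squared length $2$, so that $\Lambda=Q$ is even and unimodular. For a flat $Z$, the lattices $Q\cap Z$ and $Q\cap Z^\perp$ then have the same determinant. The set $I$ consists of the two nodes of mark $4$, so $X$ is a plane. The first basis has type $A_3^2A_1$, with determinant $32$ and index $4$. So $Q\cap Y$ has determinant $2$, which means that $Y$ is spanned by a root. The second basis has type $A_3A_2A_1$, $A_3A_1^3$, or $A_3^2$, with determinant $24$, $32$, or $16$. None of these is three times a square, so $\det\Lambda_X\ne3$.

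Suppose two bad lines are not parallel, and let $\beta,\beta'$ be roots spanning their directions. Their Gram determinant is $3$ or $4$, and an even positive definite lattice of rank two has determinant at least $3$. So $\beta,\beta'$ form a basis of $\Lambda_X$, and they are orthogonal because $\det\Lambda_X\neq3$. The only roots in $X$ are then $\pm\beta,\pm\beta'$, and we may take $U=\{s\beta+t\beta' \mid |s|,|t|<\frac12\}$.
\end{proof}

For a function $g$ supported on $X$, put $\tilde g(p)=\sum_{\lambda\in\Lambda_X}g(p+\lambda)$. If $g$ is a combination of indicators of members of $\mathcal P_X$, then $\tilde g(p)=S(Fg)$ for all $p$ near $0$ in a cone $F\subseteq X$.

\begin{lem}\label{lem:rigid}
Let $g$ be a linear combination of indicators of members of $\mathcal P_X$. If $S(Fg)=c$ for every cone $F$ spanning $X$, then $\tilde g=c$ almost everywhere on $X$. In particular, $\int_X g=c$.
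\end{lem}

\begin{proof}
We use induction on $\dim X$, the case $X=\{0\}$ being trivial. Consider the affine hulls of the facets of the polytopes in $g$, together with their translates by $\Lambda_X$. This is a locally finite arrangement in $X$, and $\tilde g$ is constant on each of its regions. We claim that $\tilde g$ does not change across a hyperplane of the arrangement that meets $\Lambda$.

By periodicity we may assume that the hyperplane is a flat $Y$. Fix $v\in X\setminus Y$. At a generic point $p\in Y$, the jump $\tilde g(p+\epsilon v)-\tilde g(p-\epsilon v)$ receives contributions only from facets that have direction $Y$ and whose affine hulls meet $\Lambda$. Translate each of these into $Y$ by a lattice vector. Let $h$ be the sum of their indicators, each with the coefficient of its polytope in $g$ and with a sign recording the side on which that polytope lies. Then $h$ is a combination of indicators of members of $\mathcal P_Y$, and the jump is $\tilde h(p)$. Near $0$ the jump is $c-c=0$. So $S(Gh)=0$ for every cone $G$ spanning $Y$, and by induction $\tilde h=0$ almost everywhere. This proves the claim.

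The remaining hyperplanes are bad, so they miss the convex set $U$ of Lemma \ref{lem:cell}. Hence $\tilde g=c$ almost everywhere on $U$, and by periodicity on $X$. The mean value of $\tilde g$ is $\int_Xg$.
\end{proof}

\begin{prp}\label{prp:pick}
There is a rational weighting $u$ such that
\begin{equation}\label{eq:pick}
S(u_X[P])=\vol(P)\qquad\text{for every flat $X$ and every $P\in\mathcal P_X$.}
\end{equation}
\end{prp}

\begin{proof}
For fixed $X$ we must solve the rational linear system
\[
\sum_F u(F)=1,\qquad \sum_F u(F)\,S(F[P])=\vol(P)\quad(P\in\mathcal P_X),
\]
where $F$ runs over the finitely many cones spanning $X$. A linear relation among the left sides amounts to a pair $g,c$ as in Lemma \ref{lem:rigid}. The lemma says that the right sides satisfy the same relation, so the system has a rational solution. Choose one for each $X$. The collection of all these equations is stable under $W$, so averaging over $W$ gives an invariant solution.
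\end{proof}

\subsection{Proofs of the product formulas}
Fix any rational weighting satisfying \eqref{eq:pick}, and let $\phi(x)=\overline{z(x)}$ as in Lemma \ref{lem:sal}.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $g=h_{l,w}$ and let $X$ be a flat. The function $E_Xg$ is constant on the relative interior of each face $P$ of $l\Delta$. If the direction of $P$ is not contained in $X$, take a cone $F$ spanning that direction. Then $FE_Xg$ agrees with $E_Xg$ on the relative interior of $P$, and $FE_X=0$, so $E_Xg$ vanishes there. We can therefore write
\[
E_Xg=\sum_P c_P[P],
\]
summed over the faces $P$ of $l\Delta$ whose direction is contained in $X$. Since $E_X=u_XE_X$,
\[
S(E_Xg)=\sum_Pc_P\,S(u_X[P]),\qquad S(E_Xg^{[k]})=\sum_Pc_P\,S(u_X[kP]).
\]
Now $S(u_X[P])$ is zero if the direction of $P$ is smaller than $X$, or if the affine hull of $P$ misses $\Lambda$. Otherwise a lattice translate of $P$ lies in $\mathcal P_X$, and $S(u_X[P])=\vol(P)$. The same holds for $kP$.

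In case (a) we have $kl\equiv l\pmod m$. So by Observation \ref{obs:hull}, the affine hull of $kP$ meets $\Lambda$ exactly when that of $P$ does. It follows that
\begin{equation}\label{eq:hom}
S(E_Xg^{[k]})=k^{\dim X}S(E_Xg).
\end{equation}
Summing over $X$ gives $S(h_{kl,w})=S(z(k)h_{l,w})$. By Observation \ref{obs:coef}, this is the coefficient of $w$ in $f\Psi_{kl}=f\phi(k)\Psi_l$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
Put $\psi(x)=\phi(x/m)\Psi_m$. By (a), $\psi(l)=\Psi_l$ when $m\mid l$. The first and third formulas follow from Lemma \ref{lem:sal}. The second holds at all positive multiples of $m$ by Proposition \ref{prp:cel}, and so it holds identically.

It remains to check that $\psi(0)=0$. By \eqref{eq:ie}, the coefficient of $w$ in $f\psi(mx)$ is an alternating sum of Ehrhart polynomials of lattice simplices. Each has constant term $1$, and $\cDes(w)$ is nonempty, so the constant terms cancel.
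\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Now $l\Delta$ has only one vertex outside $\Lambda$, so every face of positive dimension meets $\Lambda$. The argument above therefore proves \eqref{eq:hom} for all $X\neq\{0\}$. Summing over these flats gives
\[
(1-\phi(0))\Psi_{kl}=(\phi(k)-\phi(0))\Psi_l .
\]
Since $m\mid kl$, we have $\phi(0)\Psi_{kl}=\phi(0)\psi(kl)=\psi(0)=0$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{thm:main}]
Suppose that $k\ge2$, that $m\nmid l$, and that $\bar z\Psi_l=\Psi_{kl}$ for some $W$-invariant $z$. Multiplying on the right by $\Psi_t$ shows that $\bar z\Psi_{l'}=\Psi_{kl'}$ for every multiple $l'=lt$. So the linear functional
\[
\eta(g)=S(zg)-S(g^{[k]})
\]
vanishes on all $h_{l',w}$. Every nonempty proper subset of $\{0,\dots,r\}$ is a cyclic descent set. Hence \eqref{eq:ie} shows, by induction on $|J|$, that $\eta([l'\Delta_{J^c}])=\eta([l'\Delta])$ for every proper subset $J$. Evaluating at the vertex $0$, we obtain
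\begin{equation}\label{eq:eta}
\eta([P])=z_O-1\qquad\text{for every face $P$ of $l'\Delta$.}
\end{equation}

Take $i$ with $a_i\nmid l$, and let $d\ge2$ be the denominator of $l/a_i$ in lowest terms. Applying \eqref{eq:eta} to the vertex $lv_i$ shows that $z_O=0$ if $d\mid k$, and $z_O=1$ otherwise. In both cases $k-z_O>0$ and
\begin{equation}\label{eq:floor}
\lfloor k/d\rfloor\le (k-z_O)/d .
\end{equation}

Next let $P$ be the edge from $0$ to $s\omega_i$, where $s=l'/a_i$. Let $z_\pm$ be the coefficients in $z$ of the rays through $\pm\omega_i$. These two rays and $O$ are the only cones that do not annihilate $[P]$. If we choose $l'$ so that $s$ is an integer, then \eqref{eq:eta} reads
\[
(s+1)z_O+sz_++sz_--(ks+1)=z_O-1,
\]
so $z_O+z_++z_-=k$. If we choose $l'$ so that $s=n+1/d$ with $n$ an integer, it reads
\[
(n+1)z_O+(n+1)z_++nz_--(kn+\lfloor k/d\rfloor+1)=z_O-1,
\]
so $z_+=\lfloor k/d\rfloor$. Let $w_0$ be the longest element of $W$. Then $-w_0$ permutes the simple roots and fixes $\theta$, so $-\omega_i$ is conjugate to some $\omega_j$ with $a_j=a_i$. Hence $z_-=\lfloor k/d\rfloor$ as well, and $2\lfloor k/d\rfloor=k-z_O$. Comparison with \eqref{eq:floor} gives $d=2$.

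This holds for every $i$ with $a_i\nmid l$, so $m\mid 2l$. If $k$ is odd we are in case (a). If $k$ is even, then $z_O=0$. Suppose that two marks fail to divide $l$, and let $P$ be the edge of $l\Delta$ joining the corresponding vertices. Its affine hull misses $\Lambda$ by Observation \ref{obs:hull}, so $S(z[P])=0$. Both endpoints of $kP$ lie in $\Lambda$, so $\eta([P])\le-2$. This contradicts \eqref{eq:eta}, and so we are in case (b).
\end{proof}

\subsection{Examples}\label{sec:ex}
In types $B$, $C$, $D$, and $BC$ there is an explicit solution of \eqref{eq:pick}. Let $U$ be the section of the cube used in Lemma \ref{lem:cell}, and put $u(F)=\vol(F\cap U)/\vol(U)$. For $g=[P]$, the function $\tilde g$ equals $S(Fg)$ on all of $F\cap U$, since only hyperplanes $\langle p,\alpha\rangle=c$ with $c=0$ can meet $U$. Also $U$ is, up to measure zero, a fundamental domain for a sublattice of finite index in $\Lambda_X$. So averaging $\tilde g$ over $U$ gives \eqref{eq:pick}. (Riffle shuffles of these types were studied in the face algebra by Mahajan \cite{Mah}.)

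The usual Eulerian idempotents, as in \cite{Br}, come from the \emph{uniform} weighting, which treats all cones spanning a flat equally. They do not satisfy (a) in type $D_4$. Take $l=1$, and let $P$ be the facet of $\Delta$ whose four vertices have mark $1$. It is a unimodular tetrahedron, and its direction $X$ is spanned by $32$ cones, so $S(u_X[P])=4/32$. If (a) held, then \eqref{eq:eta} would give $S(z(k)[P])=\binom{k+3}{3}$ for odd $k$. The coefficients of $k^3$ would then give $4/32=1/6$.

\section{The order of the factors and the choice of weights}\label{sec:sign}
\subsection{Definitions and observations}
Here $W$ may be any irreducible finite Coxeter group. For a root $\beta$, put
\[
\sigma_\beta=\sum_{w\in W}\sgn(w\beta)\,w,
\]
where $\sgn$ is $+1$ on positive roots and $-1$ on negative roots. Write $\sigma_i=\sigma_{\alpha_i}$ and $N=\sum_w w$. Then $\sigma_{-\beta}=-\sigma_\beta$ and $N\sigma_\beta=\sigma_\beta N=0$. Also $\xi_{\{i\}}=(N+\sigma_i)/2$.

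Directly from the definition, $\sigma_\gamma\sigma_\beta=\sum_{t\in W}\sgn(t\beta)\,\sigma_{t^{-1}\gamma}$. Pairing $t$ with $s_\gamma t$, where $s_\gamma$ is the reflection in $\gamma$, gives
\[
\sigma_\gamma\sigma_\beta=\frac12\sum_{t\in W}\bigl(\sgn(t\beta)-\sgn(s_\gamma t\beta)\bigr)\sigma_{t^{-1}\gamma}.
\]
A simple reflection changes the sign only of the roots parallel to its simple root. A root having positive inner product with $\theta$ is positive, so $s_\theta$ changes the sign of exactly the roots not orthogonal to $\theta$. Hence, for $1\le i\le r$,
\begin{equation}\label{eq:sig}
\sigma_i\sigma_\beta=\#\{t\mid t\beta\parallel\alpha_i\}\,\sigma_\beta,\qquad
\sigma_\theta\sigma_\beta=|W_\theta|\sum_{\delta\in W\theta}\sgn\langle\beta,\delta\rangle\,\sigma_\delta ,
\end{equation}
where $W_\theta$ is the stabilizer of $\theta$ and $\sgn 0=0$. Call $\delta\in W\theta$ \emph{extra} if it is parallel to none of $\alpha_0,\dots,\alpha_r$.

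\begin{lem}\label{lem:wall}
Let $c_0\ne0$, and suppose that the coefficient of $w$ in the product $(\sum_{i=0}^rc_i\sigma_i)(\sum_{i=0}^rb_i\sigma_i)$ depends only on $\cDes(w)$. Then
\begin{equation}\label{eq:wall}
\sum_{i=0}^r b_i\sgn\langle\alpha_i,\delta\rangle=0\qquad\text{for every extra root $\delta$.}
\end{equation}
If $\Phi$ is crystallographic and not special, and $\theta$ is the highest root, then $\sum b_i\alpha_i=0$.
\end{lem}

\begin{proof}
Expand the product by \eqref{eq:sig}, and collect $\sigma_{-\delta}$ with $\sigma_\delta$. For extra $\delta$, the coefficient of $\sigma_\delta$ is $-2c_0|W_\theta|$ times the sum in \eqref{eq:wall}. Choose $w,w'$ such that the chambers $w^{-1}C$ and $w'^{-1}C$ are separated only by $\delta^\perp$. They have the same cyclic descent set, and $\sigma_\delta$ is the only term that distinguishes them. This proves \eqref{eq:wall}.

In the second statement $\Phi$ is reduced and $\delta$ is a long root not parallel to $\alpha_i$. So $\langle\alpha_i,\delta^\vee\rangle\in\{0,\pm1\}$, and \eqref{eq:wall} says that $\sum b_i\alpha_i$ is orthogonal to $\delta$. It remains to see that the extra roots span $V$.

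In type $A_r$ they correspond to the edges in the complement of an $(r+1)$-cycle, which is connected for $r\ge4$. In type $B_3$ they include $(1,0,\pm1)$ and $(0,1,1)$. In the remaining cases $r\ge4$, and the long roots form a system of type $D_r$, $E_6$, $E_7$, or $E_8$. Those in a hyperplane form a proper parabolic subsystem, which omits at least $2r-2$, $16$, $27$, or $57$ positive roots, respectively. These numbers exceed $r+1$, so some extra root lies outside the hyperplane.
\end{proof}

\subsection{Proofs of the remaining theorems}

\begin{proof}[Proof of Theorem \ref{thm:side}]
Suppose that $\Phi$ is not special and that $\psi(x)\phi(y)=\psi(xy)$. Then $e^{(c)}_{r-1}e_{r-1}=e^{(c)}_{r-1}$. Only the terms of \eqref{eq:ie} with $|J|\le1$ contribute to $e^{(c)}_{r-1}$, and the facets of $\Delta$ have positive volume. So
\[
e^{(c)}_{r-1}=cN+\sum_{i=0}^rc_i\sigma_i\qquad\text{with all }c_i>0 .
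\]
By Definition \ref{def:str}, $e_{r-1}=bN+\sum_{i=1}^rb_i\sigma_i$. Lemma \ref{lem:wall} gives $\sum_{i\geq1}b_i\alpha_i=0$, so $e_{r-1}=bN$. Then $e^{(c)}_{r-1}$ is a multiple of $N$. This is false, since its coefficients differ across the wall $\theta^\perp$.

Now let $\Phi$ be special. In types $A_1$ and $A_2$ the polynomial $\psi$ is central, so any $\phi$ from Theorem \ref{thm:main} will do. In type $G_2$ every ray has weight $\frac12$, so $e_2=N/12$ and $e_1=\frac12(\xi_{\{1\}}+\xi_{\{2\}}-N)=\frac12(1-w_0)$. Thus $\phi$ is central.

In types $C_r$ and $BC_r$ use the cube weighting of section \ref{sec:ex}, which gives the same $\phi$ for both. Since $\Psi^{BC}_1=1$, we have $\phi(k)=\Psi^{BC}_k$ for odd $k$. Proposition \ref{prp:cel} and \eqref{eq:CBC} then give $\Psi_l\phi(k)=\Psi_{kl}$ in both types, for all $l$ and all odd $k$. This implies the polynomial identity.

In type $A_3$, give weight $\frac12$ to each ray and $\frac1{24}$ to each chamber. Give weights $\frac14,0,\frac14$ to the orbits of $F_{\{1\}},F_{\{2\}},F_{\{3\}}$. Each member of $\mathcal P_X$ is tiled by unimodular simplices $\lambda+w\Delta_I$, and both sides of \eqref{eq:pick} are additive over the tiles. For such a simplex, \eqref{eq:pick} holds in dimension three because $4/24=1/6$, and it is clear in dimension at most one. A plane $X$ is cut into six sectors, and opposite sectors have equal weight. The three corners of a triangle use one sector from each opposite pair, for a total of $\frac12$. So \eqref{eq:pick} holds.

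It suffices to check that $e^{(c)}_je_j=e^{(c)}_j$ for $j=1,2,3$. From the definitions, $e_3=e^{(c)}_3=N/24$ and
\[
e_2=\tfrac18(\sigma_1+\sigma_3),\qquad
e^{(c)}_2=\tfrac1{16}(\sigma_0+\sigma_1+\sigma_2+\sigma_3),\qquad
e^{(c)}_1=\tfrac1{24}(3N'-N).
\]
Here $N'$ is the sum over the dihedral group of permutations with one or three cyclic descents. By \eqref{eq:sig},
\[
\sigma_0(\sigma_1+\sigma_3)=8(\sigma_0+\sigma_2)-4(\sigma_1+\sigma_3),\qquad
\sigma_i(\sigma_1+\sigma_3)=4(\sigma_1+\sigma_3)\quad(i\ge1),
\]
which settles $j=2$.

Let $\kappa$ be the average of the normal Klein four-subgroup of $\mathfrak S_4$. It is central, $\kappa w_0=\kappa$, and $e^{(c)}_1\kappa=e^{(c)}_1$. We have $w_0e_2=-e_2$. Lemma \ref{lem:sal} gives $e_0\xi_J=0$ for $J\ne\{1,2,3\}$, and $w_0=\sum_J(-1)^{|J|}\xi_J$, so $e_0w_0=-e_0$. Hence $\kappa e_0=\kappa e_2=0$. Also $e^{(c)}_1e_3=e^{(c)}_1e^{(c)}_3=0$. Since the $e_j$ sum to $1$, we conclude that $e^{(c)}_1e_1=e^{(c)}_1$.
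\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
The span of the level sums contains $\sum b_i\sigma_i$. If it is a subalgebra, then it contains the square of this element, and Lemma \ref{lem:wall} applies. For crystallographic $\Phi$ that is not special we get $\sum b_i\alpha_i=0$, so the $b_i$ are proportional to the marks. The converse is Proposition \ref{prp:cel}.

Now let $W$ be noncrystallographic. We will find two extra roots $\delta,\delta'$, both at an acute angle to $\theta$, with $\sgn\langle\alpha_i,\delta\rangle=-\sgn\langle\alpha_i,\delta'\rangle$ for $1\le i\le r$. Adding their equations \eqref{eq:wall} then gives $b_0=0$, a contradiction.

For $I_2(p)$, with $p=5$ or $p\ge7$, take the two neighbors of $\theta$ in its orbit. They lie beyond different walls of $C$, which gives the sign condition. Their angle with $\theta$ is $\pi/p$ for odd $p$ and $2\pi/p$ for even $p$. The angle between $\theta$ and any of $\pm\alpha_1,\pm\alpha_2$ is at least $\pi/2-\pi/(2p)$ or $\pi/2-\pi/p$, respectively. This is larger, so $\delta$ and $\delta'$ are extra.

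For $H_3$ and $H_4$, give the roots squared length $2$ and let $\tau=(1+\sqrt5)/2$. Number the simple roots along the diagram so that $\langle\alpha_1,\alpha_2\rangle=-\tau$, and let $s_i$ be the simple reflections. We record a vector by $\tau$ times its inner products with the simple roots:
\[
\begin{array}{llll}
H_3: & \theta=(0,1,0), & s_2\theta=(\tau,-1,1), & s_1s_3s_2\theta=(-\tau,\tau^2,-1);\\[2pt]
H_4: & \theta=(0,0,0,1), & s_2s_3s_4\theta=(\tau,-1,0,0), & s_1s_2s_3s_4\theta=(-\tau,\tau,0,0).
\end{array}
\]
Take for $\delta,\delta'$ the last two roots in each row. Each has inner product $2-\tau^{-2}=\tau$ with $\theta$, whereas $|\langle\alpha_i,\theta\rangle|\in\{0,\tau^{-1},2\}$ for $0\le i\le r$. So they are extra, and the signs are as required.
\end{proof}

\section{Future work}

In types $E$ and $F$, Proposition \ref{prp:pick} describes our weightings as the solutions of a linear system, and we have no closed formula for them. It would be interesting to know whether a nonnegative solution always exists, as it does for the cube.

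Cellini's original elements count points of the coroot lattice instead of $\Lambda$. If we use that lattice throughout and restrict to those $l$ for which it contains the vertices of $l\Delta$, then there are no bad hyperplanes. The proof of Theorem \ref{thm:main}(a) then applies unchanged for all $k$. We have not determined the exact range of $(k,l)$ for that lattice.

Finally, the negative half of Theorem \ref{thm:main} concerns arbitrary elements of $\mathcal D$, while that of Theorem \ref{thm:side} concerns structure polynomials. Can $\Psi_{km}$, for some $k\ge2$, be a right multiple of $\Psi_m$ by an element of $\mathcal D$ when $\Phi$ is not special?

\end{document}
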